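\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Pluri-forms on rationally connected surfaces]{An elementary proof of Ou's classification of rationally connected surfaces with non-zero pluri-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Ou classified the projective rationally connected surfaces with canonical singularities which carry a non-zero reflexive pluri-form. We give a short proof of his results within the classical theory of surfaces. The main step is to exclude Fano surfaces. For this we observe that restriction to an anticanonical pencil forces every pluri-form to be a tensor power of a $1$-form.
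\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{pluri-form} on a normal complex projective variety $X$ is an element of
\[
\cP_m(X):=H^0\big(X,(\Omega^1_X)^{[\otimes m]}\big)
\]
for some $m>0$, where the brackets denote the reflexive hull. If $X$ is rationally connected, then all pluri-forms vanish when $X$ is smooth, see \cite[Cor.~IV.3.8]{Kol96}, and more generally when $X$ is factorial with canonical singularities, see \cite[Thm.~3.3]{GKP14}. Without factoriality there are exceptions, and in dimension two Ou \cite{Ou14} determined all of them. The purpose of this paper is to give a simpler proof of his theorems, which we state below with their original numbers.

The basic example is due to Greb, Kebekus and Peternell \cite[Example~3.7]{GKP14}.

\begin{exmp}\label{exa}
On a smooth ruled surface over $\p^1$, blow up a point, then blow up the node of the resulting reducible fibre. This fibre now consists of a $(-1)$-curve of multiplicity $2$ joining two $(-2)$-curves. Contract the two $(-2)$-curves. If this is done in four different fibres, the resulting rational surface $X$ has $\cP_2(X)\neq 0$.
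\end{exmp}

\begin{const}\label{const}
Let $X_0\to\p^1$ be a smooth ruled surface and let $q_1,\dots,q_r\in\p^1$ be distinct points, with $r\geqslant 4$.
\begin{enumerate}
\item[(i)] Modify the fibre over each $q_i$ as in Example \ref{exa}.
\item[(ii)] Repeat the following a finite number of times: blow up a smooth point of the surface lying on a non-reduced fibre, and contract the strict transform of that fibre. Call the result $p:X_f\to\p^1$.
\item[(iii)] Let $X_a\to X_f$ be a finite sequence of blow-ups of smooth points.
\item[(iv)] Let $X_a\to X$ be the contraction of some chains of $(-2)$-curves which are exceptional over $X_f$.
\end{enumerate}
\end{const}

\begin{thm}[Ou]\label{main}
Every surface $X$ given by Construction \ref{const} is rationally connected and has a non-zero pluri-form. Conversely, every projective rationally connected surface with canonical singularities and a non-zero pluri-form is given by Construction \ref{const}.
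\end{thm}

Two further theorems count the pluri-forms and explain where they come from.

\begin{thm}[Ou]\label{count}
Let $X$ be a projective rationally connected surface with canonical singularities and a non-zero pluri-form, and let $f:X\to X_f$ be the outcome of any minimal model program. Then $X_f$ has a Mori fibration $p:X_f\to\p^1$, the number $r$ of non-reduced fibres of $p$ is at least $4$, and for all $m>0$,
\[
\cP_m(X)\cong\cP_m(X_f)\cong H^0\big(\p^1,\sO_{\p^1}(-2m+\lfloor m/2\rfloor r)\big).
\]
\end{thm}

\begin{thm}[Ou]\label{cover}
In the situation of Theorem \ref{count}, put $\pi=p\circ f$ and $G=(\mathbb Z/2\mathbb Z)^2$. There exist a smooth projective curve $E$ of positive genus, a projective surface $Y$ with canonical singularities, and a commutative square
\[
\begin{CD}
Y @>{\Gamma}>> X\\
@V{\pi'}VV @VV{\pi}V\\
E @>{\gamma}>> \p^1
\end{CD}
\]
in which $\gamma$ and $\Gamma$ are Galois covers with group $G$, and $\Gamma$ is \'etale in codimension $1$. For all $m\geqslant0$,
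\[
\cP_m(X)\cong\cP_m(Y)^G\cong H^0\big(E,(\Omega^1_E)^{\otimes m}\big)^G.
\]
\end{thm}

The main difficulty is to show that the minimal model program (MMP) cannot end with a Fano surface. Ou derives this from a vanishing theorem for klt Fano varieties of Picard number $1$, see \cite[\S3]{Ou14}. His proof combines the additivity of maximal slopes under tensor products, the Bogomolov--Sommese vanishing theorem on singular varieties, a cyclic cover, the rational connectedness of klt Fano varieties, and \cite[Thm.~5.1]{GKKP11}. The vanishing can also be deduced from the generic ampleness of the tangent sheaf \cite[Prop.~3.6]{LL23}, or from the rational connectedness of the smooth locus, which is due to Keel and McKernan \cite{KM99} for surfaces (see \cite{Xu26} for higher dimensions). These are substantial theorems, and they cover many more varieties than the classification requires.

We use none of them. On a smooth anticanonical curve, the cotangent bundle of the surface is an extension of the trivial line bundle by a negative one. A contraction of tensors then shows that a pluri-form of degree $m$ is, along this curve, a scalar times an $m$-th power. As the curve moves in a pencil, evaluation at a base point extracts an $m$-th root of the scalar. This produces a $1$-form on a rational surface, which is impossible. We know of no earlier source for this argument.

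The rest follows Ou's plan with some shortcuts. We do not classify the singularities on the fibres, we compute the pluri-forms directly on $X$, and we write down the cover $\gamma$ with two square roots. The auxiliary lemmas which were already known are credited where they appear, and are proved here.

\section{Notation and outline of paper}\label{notation}

We work over $\C$. Surfaces are normal and projective, and a fibration is a surjective morphism with connected fibres. A $(-k)$-curve is a smooth rational curve of self-intersection $-k$ contained in the smooth locus. We regard $\cP_m(X)$ as the space of rational tensors $\sigma\in(\Omega^1_{\C(X)/\C})^{\otimes m}$ having no pole along any prime divisor of $X$. Thus $\cP_m(X)\subseteq\cP_m(X')$ for every birational morphism $X\to X'$.

A surface is rationally connected if and only if it is rational. On a smooth rational surface $S$, the group $\mathrm{Pic}(S)$ is countable, $\chi(\sO_S)=1$, the divisor $K_S$ is not nef, and there are no non-zero $1$-forms or pluricanonical forms. We also use the following standard facts.

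\begin{enumerate}
\item[(F1)] A surface $X$ has canonical singularities if and only if its minimal resolution $\rho:S\to X$ contracts only $(-2)$-curves. In this case $X$ is $\mathbb Q$-factorial, $K_X$ is Cartier and $K_S=\rho^*K_X$. Each singular point is analytically the quotient of a ball in $\C^2$ by a finite linear group acting freely outside the origin. See \cite[Ch.~4]{KM98}.
\item[(F2)] On a smooth surface, any finite set of $(-2)$-curves with negative definite intersection matrix can be contracted, giving a projective surface with canonical singularities \cite[Thm.~2.7]{Art62}.
\item[(F3)] (Zariski's lemma.) If $D$ is a divisor supported in a fibre $F$ of a fibration from a smooth surface to a curve, then $D^2\leqslant0$, with equality only if $D\in\mathbb QF$ \cite[Lem.~III.8.2]{BHPV04}.
\item[(F4)] An MMP for a surface with canonical singularities is a finite sequence of contractions, each of one curve $C$ with $K\cdot C<0$ and $C^2<0$. It preserves canonical singularities. The final surface has nef canonical divisor, or has ample anticanonical divisor, or has a Mori fibration onto a smooth curve, that is, a fibration of relative Picard number $1$ with $-K$ relatively ample. See \cite[\S3.7]{KM98}.
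\item[(F5)] If $Y\to X$ is finite and \'etale in codimension $1$, and $X$ has canonical singularities, then so does $Y$ \cite[Prop.~5.20]{KM98}.
\end{enumerate}

Fano surfaces are excluded in \S\ref{fano}, and Mori fibre surfaces over $\p^1$ are described in \S\ref{mori}. The remaining sections deduce Theorems \ref{count}, \ref{main} and \ref{cover}.

\section{Vanishing theorem for Fano surfaces}\label{fano}

This section establishes the following statement, in which the Picard number is arbitrary.

\begin{thm}\label{vanishing}
Let $X$ be a rational surface with canonical singularities such that $-K_X$ is ample. Then $\cP_m(X)=0$ for all $m>0$.
\end{thm}

The key observation concerns vector bundles on a curve.

\begin{lemma}\label{root}
Let $C$ be a smooth projective geometrically connected curve over a field $k$, and let
\[
0\longrightarrow\sL\longrightarrow\sV\overset{\varepsilon}{\longrightarrow}\sO_C\longrightarrow0
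\]
be an exact sequence, where $\sL$ is a line bundle of negative degree. For $m>0$, every non-zero section $\sigma$ of $\sV^{\otimes m}$ has the form $c\,\eta^{\otimes m}$, where $c\in k^*$ and $\eta$ is a nowhere vanishing section of $\sV$.
\end{lemma}

\begin{proof}
The kernel of $\varepsilon^{\otimes m}:\sV^{\otimes m}\to\sO_C$ has a filtration whose quotients are positive powers of $\sL$, so it has no non-zero section. Hence $\varepsilon^{\otimes m}:H^0(C,\sV^{\otimes m})\to k$ is injective. Put
\[
c=\varepsilon^{\otimes m}(\sigma)\in k^*,\qquad
\eta=c^{-1}\big(\mathrm{id}\otimes\varepsilon^{\otimes(m-1)}\big)(\sigma)\in H^0(C,\sV).
\]
Then $\varepsilon(\eta)=1$, so $\eta$ vanishes nowhere. The sections $\sigma$ and $c\,\eta^{\otimes m}$ both map to $c$, so they are equal.
\end{proof}

We also need two classical facts, whose proofs we include for completeness. For the first, see \cite{Dem80} or \cite{HW81}. The second is an elementary case of \cite[Thm.~5.1]{GKKP11}.

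\begin{lemma}\label{pencil}
For $X$ as in Theorem \ref{vanishing}, the system $|-K_X|$ has positive dimension, and its general member is a smooth elliptic curve contained in the smooth locus of $X$.
\end{lemma}

\begin{proof}
We work on the minimal resolution $S$, where $-K=-K_S$ is nef and $d=K^2>0$. Riemann--Roch gives $\dim|-K|\geqslant d$, so any $d$ points lie on a member of $|-K|$.

Suppose that no member is integral. If $C$ is a component of a member $D$, then $K+C\sim-(D-C)$ has no non-zero section, and neither has $-C$. Hence $p_a(C)=\chi(K+C)\leqslant0$. So $C\cong\p^1$ and
\[
\dim|C|\leqslant h^0(\sO_C(C))=\max(0,-K\cdot C-1).
\]
As $\mathrm{Pic}(S)$ is countable, we can choose $d$ very general points, so that no curve $C$ contains more than $\dim|C|$ of them. Let $D\in|-K|$ pass through these points, and let $C_i$ be the components containing at least one of them. Then $d\leqslant\sum\dim|C_i|<\sum(-K\cdot C_i)\leqslant d$, which is absurd.

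Thus a general member $C$ is integral. By Bertini's theorem it is smooth outside the base locus. If $x$ is a base point, choose $D\in|-K|$ through $d-1$ other points of $C$ and one point outside $C$. Then $d=C\cdot D\geqslant d-1+\mathrm{mult}_xC$, so $C$ is smooth at $x$ too. It has genus $1$ by adjunction. It misses the $(-2)$-curves, because its intersection number with each of them is zero.
\end{proof}

\begin{lemma}\label{oneform}
If $X$ is a rational surface with canonical singularities, then $\cP_1(X)=0$.
\end{lemma}

\begin{proof}
Let $\rho:S\to X$ be the minimal resolution and let $\omega\in\cP_1(X)$. Since $H^0(X,K_X)=H^0(S,K_S)=0$, the form $\omega$ is closed. Write a neighbourhood of a singular point as a quotient $U/H$ of a ball, as in (F1). The pull-back of $\omega$ to $U\setminus\{0\}$ extends to $U$ by Hartogs' theorem, so it has a holomorphic primitive $h$. After averaging over $H$, the function $h$ descends to $U/H$. Then $\rho^*\omega=d(h\circ\rho)$ has no pole over this neighbourhood. So $\rho^*\omega$ is a regular $1$-form on $S$, and it is zero.
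\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Suppose that $0\neq\sigma\in\cP_m(X)$. Choose two general sections $s_0,s_1$ of $\sO_X(-K_X)$. Since $K_X^2>0$, they have a common zero $x$, which is a smooth point of $X$ by Lemma \ref{pencil}. Put $k=\C(t)$ and let
\[
C=\{s_0=ts_1\}\subseteq X_k
\]
be the generic member of the pencil. By Lemma \ref{pencil}, it is a smooth geometrically connected curve of genus $1$ in the smooth locus of $X_k$. It contains $x$ as a $k$-point. The projection $j:C\to X$ identifies the function field of $C$ with $\C(X)$, where $t=s_0/s_1$.

The bundle $\sV=j^*\Omega^1_X=\Omega^1_{X_k/k}|_C$ sits in the conormal sequence
\[
0\longrightarrow\sO_C(-C)\longrightarrow\sV\longrightarrow\Omega^1_{C/k}\cong\sO_C\longrightarrow0,
\]
and $\deg\sO_C(-C)=-K_X^2<0$. Lemma \ref{root} gives $j^*\sigma=c\,\eta^{\otimes m}$, with $c\in k^*$ and $\eta$ nowhere zero.

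Now evaluate at $x$. The fibre of $\sV$ there is $T_x^*X\otimes_\C k$, so some complex tangent vector $v\in T_xX$ satisfies $\eta_x(v)\in k^*$. We get
\[
c\cdot\eta_x(v)^m=\sigma_x(v,\dots,v).
\]
The right-hand side is a complex number, because $\sigma$, $x$ and $v$ are defined over $\C$. Therefore $c=u^m$ for some $u\in k^*$.

At the generic point of $C$, the section $u\eta$ is a rational $1$-form $\omega$ on $X$, and $\sigma=\omega^{\otimes m}$. Since $\sigma$ has no pole along any prime divisor, neither has $\omega$. Thus $0\neq\omega\in\cP_1(X)$, contrary to Lemma \ref{oneform}.
\end{proof}

\section{Mori fibre surfaces over a curve}\label{mori}

We study these surfaces through their minimal resolutions. Let $S\to\p^1$ be a fibration from a smooth surface, with general fibre $\p^1$. Every fibre $F$ satisfies $K_S\cdot F=-2$, so it has a component which is not a $(-2)$-curve. We call $S$ \emph{admissible} if each fibre has only one such component, its \emph{main component}. By (F3) and (F2), we can then contract all the $(-2)$-curves in the fibres. We denote the result by $\overline S\to\p^1$.

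Every Mori fibration $T\to\p^1$, where $T$ has canonical singularities, is of this form. Indeed, its general fibre is $\p^1$ by adjunction. Any curve in a fibre is numerically proportional to the whole fibre, so two distinct such curves have intersection number zero and cannot meet. The fibres are therefore irreducible. Hence the minimal resolution $S$ of $T$ is admissible and $T=\overline S$.

The singular fibres are listed in \cite[\S11.5]{KM99} and \cite[\S4]{Ou14}. We need only the first step of that analysis.

\begin{lemma}\label{fibre}
Let $F$ be a fibre of an admissible surface $S$, with main component $C$. If $F$ is irreducible, then $F=C\cong\p^1$. Otherwise $C$ is a $(-1)$-curve of multiplicity $2$, and one of the following holds.
\begin{enumerate}
\item[(a)] $F=D+2C+D'$, with $C\cdot D=C\cdot D'=1$ and $D\cdot D'=0$.
\item[(b)] $C$ meets exactly one other component $D$, and $C\cdot D=1$.
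\end{enumerate}
\end{lemma}

\begin{proof}
If $e$ is the multiplicity of $C$, then $eK_S\cdot C=-2$. When $F$ is irreducible we have $C^2=0$, and adjunction gives $e=1$ and $C\cong\p^1$. Otherwise $C^2<0$, so $C$ is a $(-1)$-curve and $e=2$.

For any other component $D$, (F3) gives $0\geqslant(C+D)^2=2\,C\cdot D-3$, so $C\cdot D\leqslant1$. Since $C\cdot(F-2C)=2$, either (b) holds, or $C$ meets two components $D,D'$. In the latter case $(D+2C+D')^2=2\,D\cdot D'\geqslant0$, and (F3) gives (a).
\end{proof}

In particular, the non-reduced fibres of $\overline S$ have multiplicity $2$, and they correspond to the reducible fibres of $S$.

\begin{prop}\label{steps}
Steps \textup{(i)} and \textup{(ii)} of Construction \ref{const}, with any $r\geqslant0$, can always be carried out. They produce exactly the surfaces $\overline S$, where $S$ is admissible and its reducible fibres are those over $q_1,\dots,q_r$.
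\end{prop}

\begin{proof}
Consider two operations on an admissible surface $S$.
\begin{enumerate}
\item[(A)] Blow up a point of an irreducible fibre, and then the node of the new fibre.
\item[(B)] Blow up a point of a reducible fibre which lies on the main component only.
\end{enumerate}
Operation (A) creates a fibre of type (a). Operation (B) turns the main component into a $(-2)$-curve and creates a new main component. So both preserve admissibility. On $\overline S$, operation (A) is the modification in step (i). The centres allowed in (B) are exactly the smooth points of $\overline S$ on non-reduced fibres. The effect of (B) on $\overline S$ is to blow up such a point and contract the strict transform of its fibre, as in step (ii). This proves one direction.

Conversely, let $S$ be admissible. In a fibre of type (b), contract $C$. Then $D$ becomes a $(-1)$-curve, so the fibre stays reducible, and the other components are untouched. The new surface is thus admissible, and we have undone an operation (B). The Picard number drops each time, so eventually all reducible fibres have type (a). In each of them, contracting $C$ and then $D$ undoes an operation (A). We are left with a smooth ruled surface.
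\end{proof}

\section{Proof of Theorem \ref{count}}

\subsection{Pluri-forms on a fibred surface}
The next formula is due to Ou, see \cite[\S3.1]{Ou16}.

\begin{lemma}\label{source}
Let $\pi:V\to B$ be a fibration from a surface to a smooth curve, with general fibre $\p^1$. Let $e_b$ be the smallest multiplicity of a component of $\pi^*b$. Then for all $m\geqslant0$, pull-back gives an isomorphism
\[
H^0\Big(B,\ mK_B+\sum_{b\in B}\big\lfloor m(1-1/e_b)\big\rfloor\, b\Big)\cong\cP_m(V).
\]
\end{lemma}

\begin{proof}
Along a general fibre, $\Omega^1_V$ is an extension of $\sO_{\p^1}(-2)$ by the trivial bundle $\pi^*\Omega^1_B$. So the quotient of $(\Omega_V^1)^{\otimes m}$ by $(\pi^*\Omega^1_B)^{\otimes m}$ is filtered there by line bundles of negative degree. It follows that, along a general fibre, any $\sigma\in\cP_m(V)$ is a section of the trivial bundle $(\pi^*\Omega^1_B)^{\otimes m}$, hence constant. Thus $\sigma=\pi^*\tau$ for a rational section $\tau$ of $(\Omega^1_B)^{\otimes m}$.

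Such a pull-back can have poles only along components of fibres. At a general point of a component of multiplicity $e$ over $b$, the map $\pi$ is given by $t=z^e$ in suitable analytic coordinates. The order of $\pi^*\tau$ along this component is therefore $e\cdot\mathrm{ord}_b\tau+m(e-1)$. These orders are all non-negative if and only if $\mathrm{ord}_b\tau\geqslant-m(1-1/e_b)$ for all $b$.
\end{proof}

\begin{lemma}\label{even}
Let $S$ be admissible, and let $q_1,\dots,q_r$ be the points over which $p:\overline S\to\p^1$ has non-reduced fibres. Let $f:X\to\overline S$ be a birational morphism whose exceptional curves map to smooth points, and put $\pi=p\circ f$.
\begin{enumerate}
\item All multiplicities in $\pi^*q_i$ are even, and the smallest is $2$. Every other fibre has a component of multiplicity $1$.
\item We have $\cP_m(X)=\cP_m(\overline S)\cong H^0(\p^1,\sO_{\p^1}(-2m+\lfloor m/2\rfloor r))$. This space is non-zero for some $m>0$ if and only if $r\geqslant4$.
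\end{enumerate}
\end{lemma}

\begin{proof}
Strict transforms keep their multiplicities. On the smooth locus of $\overline S$, the divisor $p^*q_i$ is twice a Cartier divisor, so every $f$-exceptional curve over $q_i$ has even multiplicity. This proves (1). The formula in (2) follows from Lemma \ref{source}, applied to $\pi$ and to $p$. The degree $-2m+\lfloor m/2\rfloor r$ is negative for all $m>0$ if $r\leqslant3$, and it equals $r-4$ for $m=2$.
\end{proof}

\subsection{Running the minimal model program}
To apply Lemma \ref{even} we need one more fact from \cite[\S5.2]{Ou14}. We prove it by the usual comparison of discrepancies, as in \cite[Lem.~3.38]{KM98} and \cite[\S2.2]{Ou16}.

\begin{lemma}\label{smooth}
Let $f:X\to X_f$ be an MMP for a surface with canonical singularities. Then every $f$-exceptional curve maps to a smooth point.
\end{lemma}

\begin{proof}
It suffices to treat one step $g:X'\to X''$, contracting a curve $C$ to a point $x$. We have $K_{X'}=g^*K_{X''}+aC$, where $a=K_{X'}\cdot C/C^2>0$. On the minimal resolution $\rho:S\to X'$, this gives
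\[
K_S-(g\circ\rho)^*K_{X''}=a\rho^*C.
\]
Every curve of $S$ over $x$ has positive coefficient in this divisor. But $S$ dominates the minimal resolution of $X''$. If $x$ were singular, the strict transform of a $(-2)$-curve over $x$ would have coefficient $0$ by (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The surface $X_f$ is rational with canonical singularities, so $K_{X_f}$ is not nef. Since $\cP_m(X)\subseteq\cP_m(X_f)$, Theorem \ref{vanishing} shows that $-K_{X_f}$ is not ample. By (F4), $X_f$ has a Mori fibration onto a curve, and this curve is $\p^1$ because $X_f$ is rational. By \S\ref{mori}, we have $X_f=\overline S$ with $S$ admissible. Lemmas \ref{smooth} and \ref{even} give the formula and the bound $r\geqslant4$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to see why only chains occur in step (iv). Ou obtains this by successive contractions \cite[\S6]{Ou14}. It can also be read off from the intersection form.

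\begin{lemma}\label{chains}
The exceptional $(-2)$-curves of a sequence of blow-ups of smooth points form a disjoint union of chains.
\end{lemma}

\begin{proof}
Let $E_i$ be the total transform of the $i$-th exceptional curve, so that $E_i\cdot E_j=-\delta_{ij}$. The strict transform of that curve is $E_i-\sum E_j$, summed over the later blow-ups whose centres lie on it. So each exceptional $(-2)$-curve equals $E_i-E_j$ for some $i<j$, and we draw it as an arrow $i\to j$. Distinct curves have non-negative intersection number, so no two arrows have the same source or the same target. As the indices increase along arrows, the arrows form disjoint paths. Two of the curves have intersection number $1$ if their arrows are consecutive, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In Construction \ref{const}, we have $X_f=\overline S$ with $S$ admissible, by Proposition \ref{steps}. The contraction in step (iv) exists by (F2), applied on the minimal resolution of $X_a$ to the chosen curves together with the exceptional curves of that resolution. All these curves are exceptional over $X_f$, so their intersection matrix is negative definite. Thus $X$ is a rational surface with canonical singularities. The exceptional curves of the induced morphism $X\to X_f$ map to smooth points. Since $r\geqslant4$, Lemma \ref{even} provides a non-zero pluri-form.

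Conversely, let $X$ be rationally connected, with canonical singularities and a non-zero pluri-form, and let $f:X\to X_f$ be an MMP. By Theorem \ref{count} and Proposition \ref{steps}, the surface $X_f$ is produced by steps (i) and (ii) with $r\geqslant4$. By Lemma \ref{smooth}, $f$ is an isomorphism over a neighbourhood of the singular points of $X_f$. Let $X_a\to X$ be the minimal resolution of those singular points which lie over the smooth locus of $X_f$. Over that locus, $X_a\to X_f$ is a proper birational morphism between smooth varieties of dimension $2$. So it is a sequence of blow-ups of smooth points, as in step (iii). Finally, $X_a\to X$ contracts $(-2)$-curves which are exceptional over $X_f$. They form chains by Lemma \ref{chains}, so this is step (iv).
\end{proof}

\section{Proof of Theorem \ref{cover}}

\begin{proof}[Proof of Theorem \ref{cover}]
Let $q_1,\dots,q_r$ be the points over which $p$ has non-reduced fibres, and choose a coordinate $t$ on $\p^1$ in which they are all finite. Put
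\[
a=(t-q_1)(t-q_2),\qquad
b=\begin{cases}(t-q_3)\cdots(t-q_r)&\text{if $r$ is even,}\\ (t-q_2)\cdots(t-q_r)&\text{if $r$ is odd.}\end{cases}
\]
None of $a$, $b$, $ab$ is a square, so the field $\C(t)(\sqrt a,\sqrt b)$ defines a Galois cover $\gamma:E\to\p^1$ with group $G$. Since $a$ and $b$ have even degree, the branch points are exactly the $q_i$. Inertia groups are cyclic, so the ramification index over each $q_i$ is $2$. Hurwitz's formula gives $g(E)=r-3\geqslant1$.

Let $\Gamma:Y\to X$ be the normalisation of $X$ in $\C(X)(\sqrt a,\sqrt b)$. As $\pi$ is a fibration, $\C(t)$ is algebraically closed in $\C(X)$. Hence $\Gamma$ is Galois with group $G$, and $Y$ is the normalisation of $X\times_{\p^1}E$. The projection $\pi':Y\to E$ is a $G$-equivariant fibration with general fibre $\p^1$.

By Lemma \ref{even}(1) and the evenness of their degrees, $a$ and $b$ have even order along every prime divisor of $X$. So $\Gamma$ is \'etale in codimension $1$, and $Y$ has canonical singularities by (F5). The $G$-invariant rational tensors on $Y$ are the pull-backs of rational tensors on $X$, and pull-back by $\Gamma$ preserves orders along prime divisors. Therefore $\cP_m(X)\cong\cP_m(Y)^G$.

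Let $z\in E$, let $q=\gamma(z)$, and let $e\in\{1,2\}$ be the ramification index of $\gamma$ at $z$. By Lemma \ref{even}(1), the fibre $\pi^*q$ has a component $D$ of multiplicity $e$. Since $G$ is transitive on $\gamma^{-1}(q)$, some component $D'$ of $\Gamma^{-1}(D)$ lies over $z$. Its multiplicity in $\Gamma^*\pi^*q=\pi'^*\gamma^*q$ is $e$, so its multiplicity in $\pi'^*z$ is $1$. Lemma \ref{source} now shows that pull-back is an isomorphism $H^0(E,(\Omega^1_E)^{\otimes m})\cong\cP_m(Y)$. It is $G$-equivariant, and taking invariants completes the proof.
\end{proof}

\end{document}
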